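\documentclass{article}

\usepackage{a4}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}

\newenvironment{proof}{{\flushleft \em Proof : }}{\hfill $\square$ \vspace{5mm}}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\MM}{{\cal M}^1}
\newcommand{\LL}{{\cal L}}
\newcommand{\Reg}{{\rm Reg}}
\newcommand{\Isom}{{\rm Isom}}

\begin{document}

\title{Generic measures and product regions in non-positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a closed non-positively curved surface, a flat strip prevents ergodic measures from being generic for the geodesic flow. We study the higher dimensional analogue of a flat strip, a product region with non-empty interior. On a closed rank one manifold, such a region makes the ergodic measures nowhere dense, unless the dimension is at least six and the fundamental group contains an irreducible lattice in a product of simple Lie groups. The exception occurs in every dimension from six on. We also give a negative answer to a question of Mella on the measures that are limits of rank one closed geodesics.
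\end{abstract}

\section{Introduction}

By a theorem of K. Sigmund \cite{si}, a generic invariant probability measure of a transitive Anosov flow is ergodic and has full support. Y. Coud\`ene and B. Schapira \cite{cs1} extended this to geodesic flows on non-compact negatively curved manifolds, and began the study of non-positive curvature. They later settled the case of closed surfaces of higher genus: ergodicity is generic if and only if the universal cover has no flat strip \cite{cs2,cs3}.

In higher dimension, thin flat strips can be harmless. P. Mella \cite{me2} showed that ergodicity is generic on a three-manifold containing a flat torus. He also showed that it is not generic when an open part of the manifold is a product with a circle \cite{me1}. This points to the following notion.

\begin{defin}
Let $X$ be a Hadamard manifold and $Y$ a complete totally geodesic submanifold with $0<\dim Y<\dim X$. The union $P(Y)$ of the submanifolds parallel to $Y$ is a \emph{product region} if it has non-empty interior.
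\end{defin}

A product region is a convex set isometric to $Y\times C$, for some convex set $C$. On a surface, it is a flat strip. Our goal is to decide whether a product region always prevents genericity. The answer depends on the dimension and on the fundamental group. We write $\MM$ for the set of invariant probability measures of the geodesic flow, with the weak topology.

\begin{theo}\label{obstruction}
Let $M$ be a closed rank one manifold of dimension $n$ whose universal cover contains a product region. Assume that $n\le 5$, or that $\pi_1(M)$ has no subgroup isomorphic to an irreducible cocompact lattice in a product of two or more non-compact simple Lie groups. Then the ergodic measures are nowhere dense in $\MM$.
\end{theo}

Nothing is assumed about $Y$, about $C$, or about the periodicity of the region. The bound on the dimension is optimal.

\begin{theo}\label{exception}
For every $n\ge 6$ there are two closed rank one manifolds $M$ and $M'$ of dimension $n$ with the following properties.
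\begin{itemize}
\item Each is negatively curved outside a compact domain, and the two domains are quotients of the same product region.
\item On $M$, the Dirac measures on rank one closed geodesics are dense in $\MM$, and the ergodic measures of full support form a dense $G_\delta$ subset.
\item On $M'$, the ergodic measures are nowhere dense.
\end{itemize}
\end{theo}

The two manifolds are built in the same way, from an irreducible and a reducible lattice of $PSL_2(\R)\times PSL_2(\R)$. So no criterion for genericity valid in all dimensions can involve only the local geometry around the singular geodesics.

Our last result concerns individual measures. Mella \cite{me2} calls a vector \emph{weakly regular} if its stable and unstable sets contain, at arbitrarily small distance from its orbit, vectors bounding no flat strip. Under a mild assumption, he proved that measures carried by such vectors are limits of closed geodesics bounding no flat strip. He asked whether this condition is necessary for an ergodic measure. Theorem \ref{exception} shows that it is not, and there is a much smaller example.

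\begin{theo}\label{three}
There is a closed rank one manifold of dimension three with an ergodic measure that gives zero mass to the weakly regular vectors and is a limit of Dirac measures on rank one closed geodesics.
\end{theo}

These results treat one half of the characterization of genericity. We do not prove the other half, namely that ergodicity is generic whenever there is no product region.

\medskip

Throughout, $M=X/\Gamma$ is a smooth closed connected manifold of non-positive curvature and rank one. The geodesic flow is $g^t$, and $\Reg\subset T^1M$ is the open set of rank one vectors. A \emph{line} is a complete geodesic. General references are \cite{ba,bgs,bh,eb}.

In section 2 we show that a suitably maximal product region is periodic. In section 3 we show that it prevents genericity, unless the orbits of its monodromy group in $C$ contain lines. Section 4 analyses this case and proves theorem \ref{obstruction}. Sections 5 and 6 contain the examples. The appendix embeds our model region in a closed manifold, using Ontaneda's Riemannian hyperbolization.

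\section{Product regions and their translates}

Two complete totally geodesic submanifolds are \emph{parallel} if they are at finite Hausdorff distance. The set $P(Y)$ is closed and convex. It splits as $Y\times C$, and the parallels of $Y$ are the sets $Y\times\{x\}$ \cite{bgs,eb}. For $q\in P(Y)$, we write $Y_q$ for the parallel through $q$ and $C_q$ for the cross-section through $q$. We shall use three standard facts.

\begin{itemize}
\item[(P1)] A line at bounded distance from a closed convex set is parallel to its projection on that set. If it meets the set, it lies in it.
\item[(P2)] Let $p_j\in Y_j$, with $T_{p_j}Y_j$ converging to a subspace $E$ of $T_pX$. Then $Y=\exp E$ is complete and totally geodesic. If $q_j\in P(Y_j)$ converges to $q$, then $q\in P(Y)$ and $(Y_j)_{q_j}$ converges to $Y_q$.
\item[(P3)] A geodesic segment in the interior of a product region carries a non-zero perpendicular parallel Jacobi field. As $M$ has rank one, $X$ is not a product.
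\end{itemize}

For a product region $P=Y\times C$, let $H$ be the group of all $\gamma\in\Gamma$ such that $\gamma Y$ is parallel to $Y$. It acts on $P$ by product isometries. The \emph{monodromy group} $G_H$ is the closure of the image of $H$ in $\Isom(C)$. It is a Lie group acting properly on $C$.

Let $k$ be the largest value of $\dim Y$ among all product regions of $X$. If $\dim Y=k$, then
\begin{equation}\label{star}
\mbox{the lines of $C$ parallel to a given line $c$ cover no open subset of $C$.}
\end{equation}
Otherwise $P(Y\times c)$ would have non-empty interior. This contradicts the choice of $k$ if $k+1<n$, and (P3) if $k+1=n$.

The next proposition generalizes the fact that the widest flat strips of a surface are closed \cite{cx,rh,cs3}. The idea of maximizing the width comes from there.

\begin{prop}\label{periodic}
If $X$ contains a product region, there are a product region $Y\times C$ with $\dim Y=k$, a point $x_0\in C$ and $\delta>0$ such that $d(x_0,\partial C)\ge\delta$ and the following holds. The translates of the set $Y\times\Isom(C)x_0$, indexed by $\Gamma/H$, form a locally finite family. In particular, $H$ acts cocompactly on this set.
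\end{prop}

\begin{proof}
\emph{A maximal cross-section.} Consider the pairs $(Y,p)$ such that $\dim Y=k$, $p\in Y$, and $P(Y)$ contains the ball $B(p,\delta)$. Fix $\delta>0$ so small that such pairs exist. We identify a pair with $T_pY$. By (P2), the set of pairs is compact modulo $\Gamma$. For a large constant $\kappa$, put
$$\Phi(Y,p)=\int_{C_p}e^{-\kappa d(p,q)}\,dq .$$
Write this as an integral over a closed subset of $(T_pY)^\perp$. Then (P2) and Fatou's lemma show that $\Phi$ is upper semicontinuous. Let $(C,x_0)$ be the pointed cross-section of a pair maximizing $\Phi$, and let $G=\Isom(C)$.

Call a pair $(Y,p)$ \emph{marked} if $(C_p,p)$ is isometric to $(C,x_0)$. A limit $(Y,p)$ of marked pairs $(Y_j,p_j)$ is marked. Indeed, along a subsequence, the isometries $C\to C_{p_j}$ converge to an isometric embedding $C\to C_p$. By maximality of $\Phi$, its image has full measure in $C_p$. The image is closed, so it is all of $C_p$.

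For a marked pair, the \emph{core} of $P(Y)$ is the set of points $q$ such that $(Y_q,q)$ is marked. It is equal to $Y\times Gx_0$, and its open $\delta$-neighborhood lies in $P(Y)$.

\medskip

\emph{Close regions have close cores.} Say that two marked pairs $(Y,p)$ and $(Y',p')$ are \emph{$\theta$-close} if $d(p,p')\le\delta/2$ and the largest principal angle between $Y_{p'}$ and $Y'$ at $p'$ is at most $\theta$. We claim that there is $\theta\in(0,\pi/4)$ such that, for $\theta$-close pairs, $p'$ is at distance less than $\delta/4$ from the core of $P(Y)$.

If not, take counterexamples with $\theta\to0$, move them by $\Gamma$, and pass to a limit. We obtain marked pairs $(Y,p)$ and $(Y',p')$ with $Y'=Y_{p'}$. The coordinate $x\in C$ of $p'$ in $P(Y)$ satisfies $d(x,Gx_0)\ge\delta/4$. But $(Y_{p'},p')$ is marked, so $x\in Gx_0$. This proves the claim.

\medskip

\emph{Close regions are equal.} Let $(Y,p)$ and $(Y',p')$ be $\theta$-close. Let $A$ be the set of points of $Y'$ at distance less than $\delta/4$ from the core of $P(Y)$. It is open in $Y'$ and contains $p'$. Its closure lies in the interior of both regions. The intersection of these interiors is convex, and the distributions tangent to the parallels of $Y$ and of $Y'$ are both parallel on it. So their angle is constant there. The claim thus applies at every point of the closure of $A$, and $A$ is closed. Hence $A=Y'$, and the $\delta/2$-neighborhood of $Y'$ lies in $P(Y)$.

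Suppose that $Y'$ is not parallel to $Y$. Then some line $\ell\subset Y'$ through $p'$ has a non-constant projection to $C$, which is a line $c$. Let $z$ be a point close to $p'$ in the cross-section of $P(Y')$ through $p'$. The line through $z$ parallel to $\ell$ lies in $P(Y)$, and it projects to a line of $C$ parallel to $c$. As $\theta<\pi/2$, the projections of these points $z$ fill an open subset of $C$. This contradicts (\ref{star}). So $Y'$ is parallel to $Y$.

\medskip

Finally, suppose that infinitely many distinct translates of a core meet a compact set. They give a convergent sequence of pairwise non-parallel marked pairs. By (P2), two of these are $\theta$-close, which is impossible. So the translates are locally finite. Cocompactness of $H$ follows, because $\Gamma$ is cocompact.
\end{proof}

\section{The monodromy and ergodic measures}

A geodesic crosses a product region with constant speed in the factor $C$. Coud\`ene and Schapira \cite{cs2} and Mella \cite{me1} used this to show that it cannot linger near a given parallel of $Y$. In general, the geodesic might follow an orbit of the monodromy group. We show that this is the only way in which the argument can fail.

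\begin{prop}\label{slow}
Let $Y\times C$ be a product region, $x$ an interior point of $C$, $O=G_Hx$ and $Z=Y\times O$. Assume that the translates of $Z$, indexed by $\Gamma/H$, are locally finite, and that $O$ contains no line of $C$. Then the ergodic measures are nowhere dense in $\MM$.
\end{prop}

Fix $r>0$ with $d(x,\partial C)>3r$. The orbit $O$ is a closed submanifold of the interior of $C$.

\begin{lem}\label{transverse}
For every $\eta>0$ there is $\varepsilon\in(0,r)$ such that every unit speed geodesic $c:[0,r]\to C$ spends a time at most $\eta r$ within distance $\varepsilon$ of $O$.
\end{lem}

\begin{proof}
If not, move the counterexamples near $x$ by $G_H$ and pass to a limit. We get a geodesic $c$ that belongs to $O$ for a set of times of measure at least $\eta r$. Let $t_0$ be a non-isolated point of this set. The projection $\bar c$ of $c$ to $O$ agrees with $c$ to infinite order at $t_0$. So, to infinite order at $t_0$, it satisfies the geodesic equation of $O$ and the equation $II(\bar c',\bar c')=0$. Here $II$ is the second fundamental form of $O$.

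Let $\sigma$ be the geodesic of $O$ with $\sigma'(t_0)=c'(t_0)$. It agrees with $\bar c$ to infinite order, so $|II(\sigma',\sigma')|^2$ vanishes to infinite order at $t_0$. The metric of $O$ and the function $v\mapsto|II(v,v)|^2$ are invariant under a transitive Lie group, so they are real analytic. Hence $II(\sigma',\sigma')$ vanishes identically, and $\sigma$ is a line of $C$ contained in $O$. This is a contradiction.
\end{proof}

{\flushleft\em Proof of proposition \ref{slow} :}
There is $N$ such that every point of $X$ is within distance $2r$ of at most $N$ translates of $Z$. Fix $\eta>0$ and take $\varepsilon$ from the lemma. Let $U_\varepsilon\subset T^1M$ be the open set of vectors based at distance less than $\varepsilon$ from the image of $Z$. We show that
\begin{equation}\label{bound}
\nu(U_\varepsilon)\le 2N\eta\qquad\mbox{for every ergodic $\nu$ with $\nu(\Reg)>0$.}
\end{equation}

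Take a recurrent vector $v\in\Reg$ whose frequency of visits to $U_\varepsilon$ is $\nu(U_\varepsilon)$. There are $l>0$ and a neighborhood $V$ of $v$ such that, for $w\in V$, the segment $g^{[-l,l]}w$ carries no non-zero perpendicular parallel Jacobi field. Choose $T_j\to\infty$ with $g^{T_j}v\in V$, and lift the geodesic of $v$ to $X$.

For each translate of $Z$, consider the maximal intervals of time $I$ during which the geodesic is at distance less than $2r$ from it. By (P3), such an interval contains neither $[-l,l]$ nor $[T_j-l,T_j+l]$. So if $I$ meets $[l,T_j-l]$, it is contained in $[-l,T_j+l]$.

On such an interval, the projection of the geodesic to $C$ is a geodesic of constant speed, with endpoints at distance $2r$ from $O$. If it comes within $\varepsilon$ of $O$, its length $L$ is at least $r$. It is then covered by at most $2L/r$ subsegments of length $r$. By the lemma, the time spent within $\varepsilon$ of $O$ is at most $2\eta|I|$. Each instant belongs to at most $N$ intervals. Hence the time spent in $U_\varepsilon$ during $[l,T_j-l]$ is at most $2N\eta(T_j+2l)$. This gives (\ref{bound}).

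Let $K\subset T^1M$ be the image of the set of unit vectors based in $Z$ and tangent to the factor $Y$. It is a non-empty compact invariant subset of $U_\varepsilon$. Let $\mu$ be a limit of ergodic measures, with $\mu(\Reg)>0$. Since $\Reg$ and $U_\varepsilon$ are open, (\ref{bound}) gives $\mu(K)\le2N\eta$ for every $\eta$. So $\mu(K)=0$. But the invariant measures that charge both $\Reg$ and $K$ are dense in $\MM$. Thus the closure of the set of ergodic measures has empty interior. \hfill$\square$

\section{Orbits containing lines}

Let $P=Y\times C$, $x_0$ and $\delta$ be given by proposition \ref{periodic}, and let $B\subset C$ be the open ball of radius $\delta/2$ around $x_0$. For $x\in B$, the set $Y\times G_Hx$ lies in the $\delta/2$-neighborhood of the core. Its translates are therefore locally finite. By proposition \ref{slow}, theorem \ref{obstruction} reduces to the following statement.

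\begin{prop}\label{lattice}
Assume that $G_Hx$ contains a line of $C$ for every $x\in B$. Then $n\ge6$, and $\Gamma$ has a subgroup isomorphic to an irreducible cocompact lattice in a product of two or more non-compact simple Lie groups.
\end{prop}

We begin with a lemma on flats.

\begin{lem}\label{flat}
Let $F\subset C$ be a flat. Suppose that every point of $B$ lies on a line of $C$ parallel to some line of $F$. Then the parallels of a single line of $F$ cover an open subset of $B$.
\end{lem}

\begin{proof}
View $F$ as a vector space. For $u\in F\setminus\{0\}$, let $P_u$ be the union of the lines of $C$ parallel to $\R u$. It is closed and convex, and it contains $F$. Put $V_x=\{u\ |\ x\in P_u\}\cup\{0\}$.

The set $V_x$ is a linear subspace. Indeed, let $u,u'\in V_x$ be independent. By (P1), the line through $x$ parallel to $\R u'$ lies in $P_u=\R\times D$. Its projection to $D$ is a line $c$. The plane $\R\times c$ contains $x$ and is parallel to $\R u+\R u'$.

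The map $x\mapsto V_x$ has a closed graph, so $\dim V_x$ is upper semicontinuous. Choose $x\in B$ where this dimension is minimal. It is then constant on a ball $B'\subset B$ centered at $x$. Let $Q$ be the intersection of the $P_u$ for $u\in V_x\setminus\{0\}$. This is a closed convex set containing $F$ and $x$.

Take $x'\in B'$ and let $x''\in B'$ be its projection to $Q$. We have $V_x\subset V_{x''}$ by definition of $Q$, and $V_{x'}\subset V_{x''}$ by (P1). The three spaces have the same dimension, so $V_{x'}=V_x$. As $V_x\neq\{0\}$, the lemma follows.
\end{proof}

The proof of the proposition follows Eberlein's analysis of lattices in products \cite{eb}; see also \cite{cm}. We use two known results.

\begin{itemize}
\item[(L1)] Let $\Lambda$ be a cocompact lattice in a connected Lie group $Q$, and $R$ the largest connected amenable normal subgroup of $Q$. Then $\Lambda\cap R$ is cocompact in $R$. The image of $\Lambda$ in the adjoint group of $Q/R$ is a cocompact lattice. It has a finite index subgroup that is a product of irreducible lattices \cite[chapters V and VIII]{ra}, \cite{ge}.
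\item[(L2)] An amenable subgroup of $\Gamma$ is finitely generated and virtually abelian \cite{ab}. An abelian subgroup of $\Gamma$ preserving a closed convex set acts cocompactly on a flat in that set. If it is normal in a finitely generated subgroup $\Gamma'$ of $\Gamma$, it is a direct factor of a finite index subgroup of $\Gamma'$ \cite[II.7.1]{bh}.
\end{itemize}

{\flushleft\em Proof of proposition \ref{lattice} :}
Let $L$ be the closure of the image of $H$ in $\Isom(Y)$. The group $L\times G_H$ acts properly on the core, and its discrete subgroup $H$ acts cocompactly. So $H$ is a cocompact lattice in $L\times G_H$. Hence $H^0=H\cap Q$ is a cocompact lattice in the identity component $Q=L^0\times G_H^0$. Let $R=R_1\times R_2$ be as in (L1), and let $S=S_1\times S_2$ be the adjoint group of $Q/R$. By homogeneity, every $x\in B$ lies on a line contained in $G_H^0x$.

\medskip

\emph{The group $S_2$ is not trivial.} Suppose that it is, so that $G_H^0=R_2$. The group $H^0\cap R$ is amenable and cocompact in $R$. By (L2), every orbit of $R$ in $P$ is at finite Hausdorff distance from a flat of $P$, which we may choose independent of the orbit. The projection of this flat to $C$ is a flat $F$, and every orbit of $G_H^0$ stays at bounded distance from $F$. By (P1), the hypothesis of lemma \ref{flat} holds. Its conclusion contradicts (\ref{star}).

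\medskip

\emph{The irreducible lattice.} Let $\Delta$ be the image of $H^0$ in $S$, and $\Delta_2$ the projection of $\Delta$ to $S_2$. The group $H\cap(L\times G_H^0)$ normalizes $H^0$. Its projection to $G_H^0$ is dense, because $G_H^0$ is open in $G_H$. So $\Delta_2$ is normalized by a dense subgroup of $S_2$. If $\Delta_2$ were discrete, it would be normal in $S_2$, hence central, hence trivial. This is impossible, since $\Delta_2$ is cocompact in a non-compact group.

So $\Delta_2$ is not discrete. Therefore one of the irreducible factors $\Delta'$ given by (L1) is a lattice in a product that involves simple factors of both $S_1$ and $S_2$.

The preimage $\Gamma'$ of $\Delta'$ in $H^0$ is an extension of $\Delta'$ by an amenable group. By (L2), this kernel has a characteristic free abelian subgroup $A$ of finite rank and finite index. Again by (L2), a finite index subgroup of $\Gamma'$ splits as $A\times\Delta''$. Since $\Gamma$ is torsion-free, $\Delta''$ maps isomorphically onto a finite index subgroup of $\Delta'$. This is the required subgroup.

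\medskip

\emph{The dimension.} As $S_1$ is not trivial, $\dim Y\ge2$. Suppose that $\dim C\le3$. No orbit of $G_H^0$ is open in $C$. Otherwise the interior of $C$ would be homogeneous, hence complete, and we would have $P=X$. So the orbits have dimension at most $2$.

Stabilizers are compact, so each orbit maps equivariantly onto the symmetric space of $S_2$. It follows that $\dim C=3$, that $S_2=PSL_2(\R)$, and that each orbit is equivariantly diffeomorphic to $\HH$. The group is thus transitive on the tangent directions of each orbit. An orbit through $B$ contains a line, so it is totally geodesic. These orbits are complete and mutually parallel, and they cover $B$. Hence $P(Y\times G_H^0x_0)$ is a product region, with a factor of dimension $k+2=n-1$. This contradicts the choice of $k$. So $\dim C\ge4$ and $n\ge6$. \hfill$\square$

\section{Limits of rank one closed geodesics}

Let $\LL\subset\MM$ be the closure of the set of Dirac measures on rank one closed geodesics. By \cite{cs1,cs2,cs3}, $\LL$ contains every invariant measure carried by $\Reg$. It is the closure of the set of these measures, so it is convex.

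The next lemma is a variant of \cite[lemma 4.7]{bcft} and of the closeability argument of \cite{me2}.

\begin{lem}\label{segments}
Let $T_j\to\infty$, and suppose that $v_j$ and $g^{T_j}v_j$ stay in a compact subset of $\Reg$. If the uniform measures on the segments $g^{[0,T_j]}v_j$ converge to $\mu$, then $\mu\in\LL$.
\end{lem}

\begin{proof}
We may assume that $v_j\to a$ and $g^{T_j}v_j\to b$. The flow is transitive, so there are $w$ close to $b$ and $t>0$ with $g^tw$ close to $a$. Since $b$ has rank one, for large $j$ there is a vector close to $b$ that is negatively asymptotic to $g^{T_j}v_j$ and positively asymptotic to $w$ \cite[III.3.1]{ba}. By convexity of the distance, its orbit follows the segment of $v_j$ and then that of $w$. This piece of orbit starts and ends near $a$. By the rank one closing lemma \cite[appendix]{cs1}, a rank one closed geodesic follows it. The errors can be made arbitrarily small, and $t$ does not depend on $j$. So the Dirac measures of these closed geodesics come arbitrarily close to $\mu$.
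\end{proof}

Both of our examples have the following form. Let $E=\HH\times E'$ be a Hadamard manifold, $r$ the distance to a complete totally geodesic submanifold, and $T=\{r\le1\}$. The manifold $M$ contains a compact domain isometric to a quotient $T/\Lambda$, and has negative curvature outside it. Every geodesic that leaves this domain has rank one.

\begin{lem}\label{tilt}
Let $t\mapsto(p(t),e(t))$ be a geodesic of $E$ along which $r$ is equal to a constant $r_0<1$. Assume that $p$ runs along a line $\gamma$ of $\HH$ with speed $\sigma>0$, and that $r(p',e(t))\ge d(p',\gamma)/\sqrt2$ for all $p'\in\HH$ and all $t$. Then every limit of the forward empirical measures of its image in $T^1M$ belongs to $\LL$.
\end{lem}

\begin{proof}
Fix a large time $\tau$. Let $\tilde\gamma$ be a line whose common perpendicular with $\gamma$ has its foot at $p(\tau/2)$ and has length $\eta$, where $\sinh\eta\,\cosh(\sigma\tau/2)=1$. Let $\tilde p(t)$ run along $\tilde\gamma$ with speed $\sigma$, in the same direction as $p$, passing through the other foot at time $\tau/2$. Hyperbolic trigonometry gives
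$$d(\tilde p(t),p(t))\le\omega(t),\qquad \sinh d(\tilde p(t),\gamma)=\omega(t),\qquad\mbox{where }\ \omega(t)=\frac{\cosh\sigma(t-\tau/2)}{\cosh(\sigma\tau/2)}.$$
Put $r_1=(1+r_0)/2$. There is $c>0$, independent of $\tau$, such that along the geodesic $(\tilde p,e)$ we have $r\le r_1$ on $[c,\tau-c]$, and $r>1$ at times $-c$ and $\tau+c$.

The function $r$ is convex along this geodesic. So the geodesic enters $T$ at a time in $[-c,c]$ and leaves it at a time in $[\tau-c,\tau+c]$. At both times $|r'|\ge(1-r_1)/2c$. The unit vectors based on $\partial T/\Lambda$ that satisfy this inequality form a compact subset of $\Reg$. Moreover $\omega$ is exponentially small away from the ends of $[0,\tau]$. Lemma \ref{segments} now applies.
\end{proof}

{\flushleft\em Proof of theorem \ref{three} :}
We modify Heintze's example. Take a finite volume hyperbolic three-manifold with one torus cusp. Write the cusp as $(-\infty,11]\times\R^2/\Lambda$, with metric $ds^2+e^{2s}(dx^2+dz^2)$. Rotate the coordinates so that the $z$-axis is irrational with respect to $\Lambda$. Cut the cusp at $s=10$. Join two copies of the compact part by $[-10,10]\times\R^2/\Lambda$, with the metric
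$$ds^2+f(s)^2dx^2+h(s)^2dz^2 .$$
Here $f$ and $h$ are smooth, positive and even, and equal to $e^{|s|}$ near $|s|=10$. On $[-1,1]$ we take $f=\cosh$ and $h=1$. Elsewhere we require $f''>0$ and $h''>0$.

The curvature operator is diagonal, with eigenvalues $-f''/f$, $-h''/h$ and $-f'h'/fh$. So the curvature is non-positive, and it is negative outside the domain $\{|s|\le1\}$. This domain is a quotient of the tube $T=\{(p,z)\in\HH\times\R\ |\ d(p,\gamma)\le1\}$ around the flat $\gamma\times\R$.

On the flat torus $\{s=0\}$, consider the constant unit vector field making an angle $\alpha$ with $\partial_z$. Let $\mu_\alpha$ be the image of the Lebesgue measure under this field. If its direction is irrational, $\mu_\alpha$ is the limit of the empirical measures of each of its orbits. If moreover $0<\alpha<\pi/2$, lemma \ref{tilt} gives $\mu_\alpha\in\LL$. Letting $\alpha\to0$, we get $\mu_0\in\LL$. The measure $\mu_0$ is ergodic, because the $z$-axis is irrational.

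A geodesic of $X$ that meets $T$ and is asymptotic to a line $\{p\}\times\R$ is itself of the form $\{p'\}\times\R$. So it bounds a flat strip. Hence no vector in the support of $\mu_0$ is weakly regular. \hfill$\square$

\section{A product region with generic ergodicity}

Let $n\ge6$, $G=PSL_2(\R)$, and $E=\HH\times\HH\times\HH\times\R^{n-6}$, with points $(y,p,q,z)$. The distance $r$ to the submanifold $\{p=q,\ z=0\}$ is given by
$$r^2=\tfrac12\,d(p,q)^2+|z|^2 .$$
The tube $T=\{r\le1\}$ splits as $\HH\times C$, where the first factor is the coordinate $y$. A torsion-free cocompact lattice $\Lambda$ in $G\times G$ acts on $E$ by
$$(\lambda_1,\lambda_2)(y,p,q,z)=(\lambda_1y,\ \lambda_2p,\ \lambda_2q,\ z),$$
and $T/\Lambda$ is compact. The following proposition is proven in the appendix.

\begin{prop}\label{closing}
There is a closed Riemannian manifold $M_\Lambda$ of dimension $n$ that contains $T/\Lambda$ as a domain and has negative curvature outside it.
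\end{prop}

The manifold $M_\Lambda$ has rank one. The lifts of $T/\Lambda$ to its universal cover are disjoint convex copies of $T$, and they form a locally finite family. Since the curvature is negative outside them, each of them is a product region $\HH\times C$, with $H=\Lambda$.

If $\Lambda$ is a product of two surface groups, the monodromy group is discrete. By proposition \ref{slow}, the ergodic measures are nowhere dense. This gives the manifold $M'$ of theorem \ref{exception}.

\medskip

From now on $\Lambda$ is irreducible and $M=M_\Lambda$. Identify $G$ with $T^1\HH$. Let $\pi:G\to\HH$ be the footpoint map, and let $a_t$ act on the right as the geodesic flow. Put $W=\Lambda\backslash(G\times G)$ and $b^\sigma_t=(a_t,a_{\sigma t})$.

The next lemma is where irreducibility enters. Its proof uses mixing to glue orbits, in the spirit of the weak specification property of homogeneous flows \cite{gsw}.

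\begin{lem}\label{steer}
Let $m$ be an ergodic probability measure for $b^0$ on $W$. As $\sigma\to0^+$, there are $b^\sigma$-invariant probability measures $m_\sigma$ converging to $m$.
\end{lem}

\begin{proof}
Fix a left-invariant metric on $G\times G$, and let $|g|$ be the distance from $g$ to the identity. Let $u_s$ be the unipotent subgroup of the first factor that satisfies $u_sb^\sigma_t=b^\sigma_tu_{e^ts}$. Let $D$ be the product of the opposite Borel subgroup of the first factor with the whole second factor. Every element $g$ near the identity can be written as $u_sd$, and also as $du_s$, with $d\in D$ and $|s|+|d|=O(|g|)$. For $d\in D$ near the identity and $t\ge0$ with $\sigma t\le1$, we have $|b^\sigma_{-t}\,d\,b^\sigma_t|=O(|d|)$. All implied constants are absolute.

Fix a small $\varepsilon>0$. As $\Lambda$ is irreducible, $b^0$ is mixing for the Haar measure \cite{mo}. Since $W$ is compact, there is $t_0\ge1$ such that for all $x,x'\in W$ we can solve $xgb^0_{t_0}=x'g'$ with $|g|,|g'|\le\varepsilon$. Write $g=u_{s'}d_1$. Then
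$$xu_{s'}b^0_{t_0}=x'g'\,(b^0_{-t_0}d_1b^0_{t_0})^{-1}=x'd_2u_{s''},$$
with $d_2\in D$, and with $s'$, $s''$ and $|d_2|$ all $O(\varepsilon)$. Put $s=s'-e^{-t_0}s''$. If $\sigma t_0\le\varepsilon$, we obtain
\begin{equation}\label{step}
xu_sb^\sigma_{t_0}=x'd,\qquad\mbox{with }d\in D\mbox{ and }|s|+|d|=O(\varepsilon).
\end{equation}

Now let $x'$ be a generic point for $m$, and fix finitely many $1$-Lipschitz functions bounded by $1$. Choose $t_1\ge t_0/\varepsilon$ such that their averages along $x'b^0_{[0,t_1]}$ are within $\varepsilon$ of their integrals. Put $\tau=t_0+t_1$ and take any $\sigma\le\varepsilon/\tau$.

Start from any $x_0\in W$. Given $x_j$, let $s_j$ and $d_j$ solve (\ref{step}) for $x=x_j$, and put $x_{j+1}=x_ju_{s_j}b^\sigma_\tau$. Let
$$\rho_j=\sum_{i\ge1}s_{j+i}e^{-i\tau}=O(\varepsilon e^{-\tau}),\qquad x_*=x_0u_{s_0+\rho_0}.$$
By induction, $x_*b^\sigma_{j\tau}=x_ju_{s_j+\rho_j}$. So for $0\le t\le t_1$,
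$$x_*\,b^\sigma_{j\tau+t_0+t}=x'\,d_j\,b^\sigma_t\,u_{e^{t_0+t}\rho_j}.$$
This point is at distance $O(\varepsilon)$ from $x'b^0_t$. Let $m_\sigma$ be a limit of the empirical measures of $x_*$ under $b^\sigma$. The integrals of our functions with respect to $m_\sigma$ and $m$ differ by $O(\varepsilon)$.
\end{proof}

{\flushleft\em Proof of theorem \ref{exception} :}
We show that $\LL=\MM$. Since $\LL$ is closed and convex and contains the measures carried by $\Reg$, it is enough to consider an ergodic measure $\mu$ carried by geodesics that stay in $T/\Lambda$.

Along a line of $T$, the coordinate $z$ is constant and $d(p,q)$ is bounded. So $p$ and $q$ are both constant, or they move along the same line of $\HH$ with the same speed and direction. Such a geodesic has the form
$$t\mapsto\bigl(\pi(g_1a_{t\cos\alpha}),\ \pi(g_2a_{\beta t}),\ \pi(g_2a_{\beta t+l}),\ z\bigr),\qquad \beta=\tfrac{1}{\sqrt2}\sin\alpha,$$
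with $\alpha\in[0,\pi/2]$ and $l^2/2+|z|^2\le1$. Let $\Psi_{\alpha,l,z}(\Lambda(g_1,g_2))\in T^1M$ be its initial vector. The map $\Psi_{\alpha,l,z}:W\to T^1M$ depends continuously on its parameters. It carries the flow $(a_{t\cos\alpha},a_{\beta t})$ to the geodesic flow.

The quantities $\alpha$, $|l|$ and $z$ are invariant under the flow, so $\mu$ is carried by the image of a single map $\Psi_{\alpha,l,z}$. As $W$ is compact, $\mu$ is the image of an ergodic measure $m$ on $W$.

\emph{First case: $\alpha>0$.} Assume first that $l^2/2+|z|^2<1$. Apply lemma \ref{tilt} to the orbit of a generic point, with $p$ as the distinguished coordinate. Its hypothesis holds because $q$ lies on the line described by $p$. So $\mu\in\LL$. By convexity, the image under $\Psi_{\alpha,l,z}$ of any invariant measure is in $\LL$. By continuity in $(l,z)$, this remains true when $l^2/2+|z|^2=1$.

\emph{Second case: $\alpha=0$.} Let $m_\sigma\to m$ be given by lemma \ref{steer}, and define $\alpha_\sigma$ by $\tan\alpha_\sigma=\sqrt2\,\sigma$. Up to a constant change of speed, $b^\sigma$ is the flow associated with $\alpha_\sigma$. By the first case, the image of $m_\sigma$ under $\Psi_{\alpha_\sigma,l,z}$ is in $\LL$. These images converge to $\mu$, so $\mu\in\LL$.

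Hence the Dirac measures on rank one closed geodesics are dense in $\MM$. The ergodic measures form a $G_\delta$ subset, which is therefore dense. As closed geodesics are dense in $T^1M$, the measures of full support also form a dense $G_\delta$ subset \cite[section 4]{cs1}. The Baire theorem concludes the proof. \hfill$\square$

\medskip

{\bf Remark :} As in theorem \ref{three}, the vectors with $\alpha=0$ and $l^2/2+|z|^2<1$ are not weakly regular. In both examples every singular vector bounds a flat strip. So the vectors bounding no flat strip form an open set, as is assumed in \cite{me2}.

\section{Appendix : closing up the tube}

We prove proposition \ref{closing} by means of the following result.

\begin{theo}[Ontaneda \cite{on}]\label{ontaneda}
Let $N$ be a closed connected smooth manifold of dimension at least $5$. Assume that $N$ bounds and that the Whitehead group of $\pi_1(N)$ vanishes. Let $h$ be a metric on $N$. For arbitrarily large $s_2$, there is a compact negatively curved manifold with boundary $N$ that has a collar isometric to $[s_2,s_2+1)\times N$ with the metric $ds^2+e^{2s}h$, the boundary being $\{s=s_2\}$.
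\end{theo}

This is the form in which the result is obtained in the proof of theorem A of \cite{on}. The hypotheses of that proof are isolated by I. Belegradek in \cite{be}. Both references state the conclusion after a cusp has been attached along the collar; we use it before this last step. Theorems \ref{obstruction} and \ref{three} do not depend on it.

\medskip

{\flushleft\em Proof of proposition \ref{closing} :}
The manifold $E/\Lambda$ is a vector bundle over $\Lambda\backslash(\HH\times\HH)$. Let $N=\{r=2\}/\Lambda$. Outside the zero section, the metric has the form $dr^2+h_r$, for a smooth family of metrics $h_r$ on $N$.

Choose a smooth function $\psi$ on $[0,2)$ that vanishes on $[0,1]$, satisfies $\psi''>0$ on $(1,2)$, and equals $-\log(2-r)$ near $2$. The function $\varphi=\psi(r)$ is convex. Multiply the metric of $\{r<2\}$ by $e^{2\varphi}$. For a plane with orthonormal basis $e_1,e_2$ in the old metric, the new curvature $\tilde K$ satisfies
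$$e^{2\varphi}\tilde K=K-\sum_{i=1}^2{\rm Hess}\,\varphi(e_i,e_i)-\Bigl(|\nabla\varphi|^2-\sum_{i=1}^2d\varphi(e_i)^2\Bigr).$$
All three terms are non-positive. Let $r>1$. If $\nabla r$ is not in the plane, the third term is negative. If it is, the second term is at most $-\psi''(r)$. So the new metric is unchanged on $T/\Lambda$ and negatively curved outside it.

Near $r=2$, put $s=-\log(2-r)$. The new metric is $ds^2+e^{2s}h_{2-e^{-s}}$. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $s\ge s_1$, replace $h_{2-e^{-s}}$ by
$$k_s=h_{2-\chi(s-s_1)e^{-s}}.$$
On $\{s\ge s_1\}$, the family $k_s$ differs from $h_2$ by $O(e^{-s_1})$ in the $C^2$ norm, derivatives in $s$ included. So the sectional curvatures of $ds^2+e^{2s}k_s$ tend to $-1$ uniformly on this set as $s_1\to\infty$. We fix $s_1$ so large that they are negative. For $s\ge s_1+1$, the metric is now $ds^2+e^{2s}h_2$.

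The manifold $N$ bounds a disc bundle. If $n>6$, its fundamental group is $\Lambda$. If $n=6$, it is the preimage of $\Lambda$ in $G\times\widetilde G$, where $\widetilde G$ is the universal cover of $G$. In both cases it is a torsion-free cocompact lattice in a connected Lie group, so its Whitehead group vanishes \cite{bfl}. Apply theorem \ref{ontaneda} with $h=h_2$ and $s_2>s_1+1$. Gluing the resulting manifold to $\{s\le s_2\}$ gives $M_\Lambda$. \hfill$\square$

\end{document}
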